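\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=black,linkcolor=black}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\dd}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Def}{{\rm Def}}
\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\nin}{\par\noindent}
\newcommand{\sk}{\par\smallskip}
\newcommand{\msn}{\par\medskip\noindent}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}{-3ex plus -1ex minus -.2ex}{-2ex}{\normalfont\bfseries}}
\makeatother

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
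\newtheorem{lem}{Lemma}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\theoremstyle{definition}
\newtheorem{irem}{Remark}

\begin{document}
\title[Deformations of Fano varieties]{Deformations of Fano varieties\\with non-isolated terminal\\complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Namikawa proved that a Gorenstein terminal Fano threefold has unobstructed deformations, because its obstruction space $\Ext^2(\Omega^1_X,{\mathcal O}_X)$ is zero. We show that this vanishing fails in every dimension $n\geqslant 5$ for Fano varieties with terminal hypersurface singularities, and for factorial ones if $n\geqslant 6$. The examples are hypersurfaces in smooth toric varieties. We prove, on the other hand, that a $\mathbb Q$-factorial terminal Fano variety is unobstructed whenever it is a complete intersection in a smooth toric variety, with no positivity condition on the ambient space or on the equations. This is deduced from a general theorem: on a $\mathbb Q$-factorial Gorenstein terminal Fano variety, the first cohomology of any line bundle is detected on rigid open subsets of the smooth locus.
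\end{abstract}
\maketitle

\part*{Introduction}
\nin
Let $X$ be a complex Fano variety of dimension $n$, that is, a normal projective variety with $-K_X$ ample. We assume that $X$ is locally a complete intersection. Its deformation functor $\Def_X$ has tangent space $T^1_X$, and the obstructions lie in $T^2_X$, where
$$T^i_X:=\Ext^i_{\OO_X}(\Om^1_X,\OO_X).$$
We call $X$ {\it unobstructed} if the hull of $\Def_X$ is a formal power series ring. By Serre duality we have
\begin{equation}\label{1}
(T^2_X)^{\vee}=H^{n-2}(X,\Om_X^1\otimes\omega_X).
\end{equation}
For $X$ smooth, this is zero by the Akizuki-Nakano theorem. Namikawa \cite{Na} showed that it is still zero for a threefold with Gorenstein {\it terminal} singularities (which are isolated hypersurface singularities). His unobstructedness theorem was extended to non-Gorenstein terminal threefolds by Sano \cite{San}. In higher dimension there are results for isolated or $1$-Du Bois singularities, where $\Om^1_X$ can be compared with the Du Bois complex, see Friedman and Laza \cite{FL} and the references there. Obstructed Fano varieties with worse singularities are known, see for instance \cite{Pe}.
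\sk
For $n\ges 4$, terminal complete intersection singularities need be neither isolated nor $1$-Du Bois. There are two possible generalizations of Namikawa's theorem to Fano varieties with such singularities, the first implying the second:
\msn
(V)\qquad Do we always have $T^2_X=0$\,?
\msn
(U)\qquad Is $X$ always unobstructed\,?
\msn
The answer to (V) is negative.

\begin{ithm}\label{T1}
For every $n\ges 5$ there is a Fano variety $X$ of dimension $n$ with terminal hypersurface singularities such that $T^2_X\ne 0$. It can be taken to be a hypersurface of a smooth projective toric variety, and to be factorial if $n\ges 6$. If $n=6$ or $n\ges 8$, we can moreover have $\Sing X\cong\PP^2$.
\end{ithm}

So no lower bound on the codimension of the singular locus implies the vanishing. By \eqref{1}, the Akizuki-Nakano theorem for $1$-forms fails on these varieties. (Here $\Om_X^1$ is reflexive. For the failure of this theorem for reflexive forms on other singular varieties, see \cite{GKP}.)
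\sk
Question (U) therefore cannot be answered by a vanishing theorem. We give a positive answer for a class of varieties which contains the factorial examples in Theorem~\ref{T1}.

\begin{ithm}\label{T2}
Let $X$ be a $\Q$-factorial terminal Fano variety. Assume that $X$ is regularly embedded in a smooth toric variety $Y$, and that the normal bundle $N_{X/Y}$ is a direct sum of line bundles {\rm(}for instance, $X$ is a complete intersection of arbitrary divisors of $Y${\rm)}. Then $X$ is unobstructed. Moreover the local Hilbert functor $\Hilb_{X\subset Y}$ is unobstructed, and $\Hilb_{X\subset Y}\to\Def_X$ is smooth.
\end{ithm}

The $\Q$-factoriality is automatic if $\Sing X$ has codimension at least $4$, by \cite[XI, 3.14]{SGA}.

\begin{irem}\label{R1}
If the divisors are sufficiently positive, then $H^1(X,N_{X/Y})$ and $H^1(X,T_Y|_X)$ vanish, and there is nothing to prove. Both groups can be nonzero in Theorem~\ref{T2}, as one sees already for the negative section of the Hirzebruch surface ${\mathbb F}_2$. Note also that the obstructed Calabi-Yau varieties of Gross \cite{Gr} are hypersurfaces of projective bundles over $\PP^1$. So being a toric hypersurface does not by itself exclude obstructions. Like his examples, ours are special members of a non-nef linear system on a projective bundle.
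\end{irem}

Theorem~\ref{T2} is proved by restricting the obstruction classes to the smooth locus. An open subset $V\subset X$ will be called {\it standard} if there is a projective morphism $p:V\to B$ to a smooth affine variety such that one of the following holds:
\msn
(a)\quad $p$ is the blow-up along a smooth closed subvariety of codimension $2$,
\nin
(b)\quad $p$ is smooth, and its fibers are isomorphic to $\PP^1$.
\msn
In particular $V$ is smooth. The key result, in which $X$ need not be a local complete intersection, is the following.

\begin{ithm}\label{T3}
Let $X$ be a $\Q$-factorial Gorenstein terminal Fano variety, and $M$ any line bundle on $X$. If the restriction of $\xi\in H^1(X,M)$ to every standard open subset vanishes, then $\xi=0$.
\end{ithm}

The proof uses the minimal model program with scaling of $-K_X$, and the fact that blowing up a smooth center of codimension $2$ gives discrepancy $1$. These two devices come from the work of de Fernex and Hacon \cite{dFH} on the Cox rings of terminal Fano varieties in families over a curve. See also Totaro \cite{To}, where extension across subsets of codimension $3$ is used for a related purpose. Theorem~\ref{T3} implies the following infinitesimal version of the invariance of $h^0$ proved in \cite{dFH}.

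\begin{icor}\label{C1}
Let $X$ be as in Theorem~{\rm\ref{T3}}. Let $X_A$ be a deformation of $X$ over a local Artinian $\C$-algebra $A$, and $M_A$ a line bundle on $X_A$. Then $H^0(M_A)\to H^0(M_A\otimes_A\bar A)$ is surjective for any quotient ring $\bar A$ of $A$. If $X$ is a divisor of an arbitrary smooth variety $Y$, then $\Hilb_{X\subset Y}$ is unobstructed.
\end{icor}

We do not answer (U) beyond the case of Theorem~\ref{T2}, and we do not treat (V) for $n=4$.
\sk
Part~\ref{Pa1} collects some facts on deformations and local cohomology. Theorem~\ref{T3} is proved in Part~\ref{Pa2}, and Theorem~\ref{T2} and Corollary~\ref{C1} in Part~\ref{Pa3}. The examples for Theorem~\ref{T1} are constructed in Part~\ref{Pa4}, which uses only Section~\ref{S1} of the earlier parts.

\tableofcontents
\numberwithin{equation}{section}

\part{Preliminaries}\label{Pa1}
\nin
This part fixes the notation, and gives the elementary lemmas needed for Theorems~\ref{T2} and \ref{T3}.

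\section{Subvarieties of toric varieties}\label{S1}
Let $Y$ be a smooth toric variety. We can write $Y=\widehat Y/G$, where $\widehat Y\subset\C^r$ is open, and $G\subset(\C^*)^r$ is a closed subgroup acting freely on $\widehat Y$, see \cite[Section 5.1]{CLS}. The coordinates of $\C^r$ are sections of line bundles $M_1,\dots,M_r$ on $Y$, and there is the Euler sequence
\begin{equation}\label{1.1}
0\to{\rm Lie}\,G\otimes\OO_Y\to\textstyle\bigoplus_{j=1}^rM_j\to T_Y\to 0.
\end{equation}
Let $X\subset Y$ be a reduced, regularly embedded projective subvariety. Its conormal sequence is exact on the left. So we get the long exact sequence
\begin{equation}\label{1.2}
H^{i-1}(X,N_{X/Y})\to T^i_X\to H^i(X,T_Y|_X)\to H^i(X,N_{X/Y}).
\end{equation}
For $i=1$, the first morphism is the tangent map of $\Hilb_{X\subset Y}\to\Def_X$.
\sk
Let $A'\to A$ be a surjection of local Artinian $\C$-algebras with kernel isomorphic to $\C$. A flat deformation $X_A\subset Y\times\Spec A$ of $X$ can be lifted locally to $A'$, and the obstruction to a global lifting is a class in $H^1(X,N_{X/Y})$, see \cite[Section 3.2]{Se}. This class is represented by the differences of local liftings. Hence its formation commutes with restriction to open subsets of $X$.

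\section{Standard open subsets}\label{S2}
We need the following rigidity properties.

\begin{lem}\label{L2.1}
Let $V$ be a standard open subset. Then
$$H^1(V,\OO_V)=H^1(V,T_V)=0.$$
Moreover, for $Y$ and $A'\to A$ as in Section~{\rm\ref{S1}}, any morphism $V\times\Spec A\to Y$ extends to $V\times\Spec A'$.
\end{lem}

\begin{proof}
We have ${\bf R}p_*\OO_V=\OO_B$ with $B$ affine. So $\OO_V$ and $p^*T_B$ have no higher cohomology. In case~(b), the relative tangent bundle has degree $2$ on the fibers, and we get $H^1(V,T_V)=0$. In case~(a), let $Z\subset B$ be the center and $F$ the exceptional divisor. There is an exact sequence
$$0\to T_V\to p^*T_B\to{\mathcal Q}\to 0,$$
where ${\mathcal Q}$ is the universal quotient bundle on $F$, see \cite[Lemma 15.4]{Fu}. On global sections the last morphism is the surjection $H^0(B,T_B)\to H^0(Z,N_{Z/B})$. Hence $H^1(V,T_V)=0$ in this case too.
\sk
A morphism $V\times\Spec A\to Y$ amounts to a $G$-torsor over $V\times\Spec A$ with an equivariant morphism to $\widehat Y$. Since $G$ is smooth and commutative and $H^1(V,\OO_V)=0$, the torsor is pulled back from $V$. The equivariant morphism is then given by an element of $\bigoplus_jH^0(V,M_j|_V)\otimes_{\C}A$, where $M_j|_V$ denotes the pull-back to $V$. Any lifting of this element to $A'$ gives the desired extension, because $\widehat Y$ is open in $\C^r$.
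\end{proof}

In particular, all infinitesimal deformations of $V$, and of a pair consisting of $V$ and a line bundle, are trivial.

\section{Two lemmas on local cohomology}\label{S3}
For a Weil divisor $D$ on a normal variety $W$, we denote by $\OO_W(D)$ the associated reflexive sheaf. If $W$ is terminal and $D$ is $\Q$-Cartier, then $\OO_W(D)$ is Cohen-Macaulay, see \cite[Corollary 5.25]{KM}.

\begin{lem}\label{L3.1}
Let $W$ be a normal $\Q$-factorial projective variety, $\pi:W\to S$ the contraction of an extremal ray $R$, and $D$ a Weil divisor with $D\cdot R<0$. Let $Q$ be the exceptional locus if $\pi$ is birational, and the inverse image of any proper closed subset of $S$ otherwise. Then the restriction
$$H^1(W,\OO_W(D))\to H^1(W\setminus Q,\OO_W(D))$$
is injective.
\end{lem}

\begin{proof}
It suffices to show $H^1_Q(W,\OO_W(D))=0$. Since $\OO_W(D)$ is reflexive, this group is the union of the groups
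$$H^0\bigl(W,\OO_W(D+E)/\OO_W(D)\bigr),$$
where $E$ runs over the effective divisors supported in $Q$. Every prime divisor $F\subset Q$ is covered by curves contracted by $\pi$, and satisfies $F\cdot R\les 0$. Filtering the above quotients, we are reduced to showing
\begin{equation}\label{3.1}
H^0\bigl(W,\OO_W(D')/\OO_W(D'-F)\bigr)=0\quad\hbox{if}\quad D'\cdot R<0.
\end{equation}
A section of this sheaf is given by local sections $s_j$ of $\OO_W(D')$ whose differences lie in $\OO_W(D'-F)$. Take $m>0$ with $mD'$ Cartier. The powers $s_j^m$ define a section of the line bundle $\OO_W(mD')|_F$. It vanishes, since $F$ is covered by curves of negative degree. Comparing orders along $F$, we see that the $s_j$ belong to $\OO_W(D'-F)$. This gives \eqref{3.1}.
\end{proof}

\begin{lem}\label{L3.2}
Let $W$ be a $\Q$-factorial terminal variety, $D$ a Weil divisor, and $P\subset W$ a closed subset of codimension at least $2$. Let $\eta\in H^1(W\setminus P,\OO_W(D))$. Assume that each component of $P$ of codimension $2$ meets an open subset $B\subset W$ such that $\eta|_{B\setminus P}=0$. Then $\eta$ extends to a class in $H^1(W,\OO_W(D))$.
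\end{lem}

\begin{proof}
Set ${\mathcal F}:=\OO_W(D)$. We have to show that the image $\delta\eta\in H^2_P(W,{\mathcal F})$ is zero. Since ${\mathcal F}$ is Cohen-Macaulay, we have $\Hc^i_P{\mathcal F}=0$ for $i\les 1$. So $\delta\eta$ is a global section of the sheaf $\Hc^2_P{\mathcal F}$. By hypothesis it is supported in a closed subset $P'\subset P$ of codimension at least $3$ in $W$. It therefore comes from $H^2_{P'}(W,{\mathcal F})$, which is zero by the Cohen-Macaulay property again.
\end{proof}

\part{First cohomology of line bundles}\label{Pa2}
\nin
Throughout this part, $X$, $M$ and $\xi$ are as in Theorem~\ref{T3}. We write $M=\OO_X(D)$, and follow $\xi$ along a minimal model program for $D$.

\section{Minimal model program with anticanonical scaling}\label{S4}
By \cite[Corollary 1.3.2]{BCHM}, $X$ is a Mori dream space. So a minimal model program for $D$ can be run and terminates, and all the varieties occurring in it are $\Q$-factorial and have polyhedral cones of curves, see \cite[Proposition 1.11]{HK}. As in \cite{dFH}, we choose the steps
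$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k$$
by scaling of $-K_X$. Let $D_i$ be the transform of $D$ on $X_i$. Assume that $D_i$ is not nef, and that $D_i-\tau K_{X_i}$ is nef for some $\tau>0$. (The latter holds for $i=0$, since $-K_X$ is ample.) Let $\tau_i>0$ be the smallest such $\tau$. There is an extremal ray $R_i$ with
\begin{equation}\label{4.1}
(D_i-\tau_iK_{X_i})\cdot R_i=0,\qquad D_i\cdot R_i<0,\qquad K_{X_i}\cdot R_i<0.
\end{equation}
If its contraction is birational, we define $X_{i+1}$ by the divisorial contraction or the flip. Then $D_{i+1}-\tau_iK_{X_{i+1}}$ is nef, and we can continue. At the end, either $D_k$ is nef, or $R_k$ defines a Mori fiber space.
\sk
By \eqref{4.1}, each step is also a step of a minimal model program for the canonical divisor. So all the $X_i$ are terminal, and hence smooth in codimension $2$.
\sk
For $i<k$, let $Q_i\subset X_i$ be the exceptional locus of the contraction. Let $P_{i+1}\subset X_{i+1}$ be the image of $Q_i$ in the divisorial case, and the flipped locus otherwise. Then
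\begin{equation}\label{4.2}
X_i\setminus Q_i=X_{i+1}\setminus P_{i+1},\qquad{\rm codim}\,P_{i+1}\ges 2.
\end{equation}
Define $U_0:=X$ and $U_{i+1}:=U_i\setminus Q_i$. Each $U_i$ is an open subset of both $X$ and $X_i$, and its complement in $X_i$ has codimension at least $2$.
\sk
Denote by $a(E,W)$ the discrepancy of a prime divisor $E$ over $W$, which is $0$ if $E$ is a divisor on $W$. By \cite[Lemma 3.38]{KM} we have
\begin{equation}\label{4.3}
a(E,X)<a(E,X_i)\quad\hbox{if the center of $E$ on $X_i$ lies in $P_i$.}
\end{equation}
Since $X$ is Gorenstein and terminal, we have moreover
\begin{equation}\label{4.4}
a(E,X)<1\ \Longrightarrow\ \hbox{$E$ is a divisor on $X$, and $a(E,X)=0$.}
\end{equation}

\section{Centers of codimension two}\label{S5}
The next proposition shows how standard open subsets of type~(a) arise.

\begin{prop}\label{P5.1}
Let $Z$ be a component of $P_i$ of codimension $2$ in $X_i$, where $1\les i\les k$. Then the generic point of $Z$ has a smooth affine open neighborhood $B\subset X_i$ such that $Z\cap B$ is smooth, $B\setminus Z\subset U_i$, and the inclusion $B\setminus Z\subset X$ extends to an open immersion of the blow-up $V$ of $B$ along $Z\cap B$ into $X$.
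\end{prop}

\begin{proof}
All the conditions except the last hold if $B$ is small enough. Let $F\subset V$ be the exceptional divisor, and $\psi:V\dashrightarrow X$ the induced birational map. Since $a(F,X_i)=1$, the divisor $F$ appears on $X$ by \eqref{4.3} and \eqref{4.4}. So $\psi$ is a local isomorphism outside a closed subset of $F$ having codimension at least $2$ in $V$.
\sk
Take $m>0$ such that $-mK_X$ is very ample. The sections of $-mK_X$ extend to sections of $-mK_V$. They generate a subsheaf $\bb\cdot\OO_V(-mK_V)$, where $\bb$ is an ideal whose zero locus lies in $F$ and has codimension at least $2$ in $V$. On a common resolution of $V$ and $X$, the pull-back of $-mK_X$ is the pull-back of $-mK_V$ minus the divisor of $\bb$. Hence
\begin{equation}\label{5.1}
a(E,X)=a(E,V)-\tfrac{1}{m}\,{\rm ord}_E\,\bb
\end{equation}
for any prime divisor $E$ over $V$.
\sk
Suppose that a component $Z'$ of the zero locus of $\bb$ dominates $Z$. Then $Z'$ has codimension $2$ in $V$. Let $E$ be the divisor obtained by blowing up its generic point. We have $a(E,V)=1$, so $a(E,X)<1$ by \eqref{5.1}. Then \eqref{4.4} gives ${\rm ord}_E\,\bb=m$. Let $C\cong\PP^1$ be a general fiber of $F\to Z\cap B$. It meets $Z'$, it is not contained in the zero locus of $\bb$, and $-mK_V\cdot C=m$. The restriction of our linear system to $C$ thus has degree $m$ and a base point of multiplicity at least $m$. So $\psi$ contracts $C$. This is impossible, since $\psi$ is a local isomorphism at the general point of $F$.
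\sk
Shrinking $B$, we may therefore assume $\bb=\OO_V$. Then $\psi$ is a birational morphism without exceptional divisors. Since $X$ is $\Q$-factorial, the exceptional locus of $\psi$ has pure codimension $1$, see \cite[1.40]{De}. It is therefore empty, and $\psi$ is an open immersion.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S6}
We construct inductively classes
$$\xi_i\in H^1(X_i,\OO_{X_i}(D_i))\quad\hbox{with}\quad\xi_i|_{U_i}=\xi|_{U_i},$$
starting from $\xi_0:=\xi$. Given $\xi_i$ with $i<k$, let $\eta$ be its restriction to the open subset \eqref{4.2}. Let $Z$ be a component of $P_{i+1}$ of codimension $2$, and take $B$, $V$ as in Proposition~\ref{P5.1}. Then $V$ is a standard open subset of $X$, and $B\setminus P_{i+1}=B\setminus Z$ lies in $V\cap U_{i+1}$. So $\eta$ vanishes there by the hypothesis on $\xi$. By Lemma~\ref{L3.2}, $\eta$ extends to a class $\xi_{i+1}$ on $X_{i+1}$.
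\sk
If $\xi_{i+1}=0$, then $\eta=0$, and Lemma~\ref{L3.1} gives $\xi_i=0$. So it is enough to show $\xi_k=0$. There are three cases.
\sk
Assume first that $D_k$ is nef. Take an effective $\Q$-divisor $\Delta\sim_{\Q}-K_X$ with $(X,\Delta)$ klt. Its transform $\Delta_k\sim_{\Q}-K_{X_k}$ is big, and $(X_k,\Delta_k)$ is klt, since it is crepant to $(X,\Delta)$. Perturbing $\Delta_k$, we get a klt pair $(X_k,\Delta')$ with $-(K_{X_k}+\Delta')$ ample. Then $D_k-(K_{X_k}+\Delta')$ is ample. The Kawamata-Viehweg theorem for $\Q$-Cartier Weil divisors \cite[Theorem 1-2-5]{KMM} gives $H^1(X_k,\OO_{X_k}(D_k))=0$.
\sk
In the two remaining cases we have a Mori fiber space $\pi:X_k\to S$ such that $-D_k$ and $-K_{X_k}$ are relatively ample. By Lemma~\ref{L3.1}, it suffices to find a non-empty open subset $B\subset S$ such that $\xi_k$ vanishes on $\pi^{-1}(B)$.
\sk
Assume that a general fiber $W$ has dimension at least $2$. It is terminal, and $\OO_{X_k}(D_k)|_W$ is the Cohen-Macaulay sheaf associated with the anti-ample $\Q$-Cartier Weil divisor $D_k|_W$. Its first cohomology is dual to
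$$H^{\dim W-1}\bigl(W,\OO_W(K_W-D_k|_W)\bigr),$$
which is zero by the same vanishing theorem. So $R^1\pi_*\OO_{X_k}(D_k)$ is zero on some non-empty affine open subset $B$, and $H^1(\pi^{-1}(B),\OO_{X_k}(D_k))=0$.
\sk
Assume finally that $\dim S=n-1$. Neither $X_k\setminus U_k$ nor $\Sing X_k$ dominates $S$. Hence there is a non-empty smooth affine open subset $B\subset S$ such that $\pi^{-1}(B)$ is contained in $U_k$ and is smooth over $B$. The fibers are isomorphic to $\PP^1$. So $\pi^{-1}(B)$ is a standard open subset of $X$ of type~(b), on which $\xi_k$ agrees with $\xi$ and therefore vanishes. Theorem~\ref{T3} is thus proved.

\part{Unobstructedness}\label{Pa3}
\nin
We now combine Theorem~\ref{T3} with the rigidity of standard open subsets.

\section{Proof of Theorem~\ref{T2}}\label{S7}
The variety $X$ is a local complete intersection, hence Gorenstein. So Theorem~\ref{T3} applies to any direct sum of line bundles on $X$. We have $H^i(X,\OO_X)=0$ for $i>0$ by the Kawamata-Viehweg theorem.
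\sk
We first show that $\Hilb_{X\subset Y}$ is unobstructed. In the notation of Section~\ref{S1}, let $o\in H^1(X,N_{X/Y})$ be the obstruction to lifting $X_A\subset Y\times\Spec A$ to $A'$. Let $V\subset X$ be a standard open subset, and $V_A\subset X_A$ the corresponding open subscheme. By Lemma~\ref{L2.1}, we have $V_A\cong V\times\Spec A$, and the projection $V_A\to Y$ extends to $V\times\Spec A'$. The resulting morphism
$$V\times\Spec A'\to Y\times\Spec A'$$
is an immersion, since it is one over the closed point. It is a flat lifting of $V_A$. So $o|_V=0$. As $N_{X/Y}$ is a direct sum of line bundles, Theorem~\ref{T3} gives $o=0$.
\sk
We next show that $H^0(X,N_{X/Y})\to T^1_X$ is surjective. Let $e\in T^1_X$, and let $\bar e$ be its image in $H^1(X,T_Y|_X)$ under \eqref{1.2}. Since $H^2(X,\OO_X)=0$, the sequence \eqref{1.1} shows that $\bar e$ is the image of a class
$$\xi\in\textstyle\bigoplus_jH^1(X,M_j|_X).$$
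For a standard open subset $V$, the restriction $e|_V$ lies in $H^1(V,T_V)=0$. So $\bar e|_V=0$. Since $H^1(V,\OO_V)=0$, we get $\xi|_V=0$ from \eqref{1.1}. By Theorem~\ref{T3}, $\xi=0$ and hence $\bar e=0$. The surjectivity now follows from \eqref{1.2}.
\sk
By the first step, $\Hilb_{X\subset Y}$ is prorepresented by a power series ring $\Lambda'$. Write the hull of $\Def_X$ as $\Lambda/I$, where $\Lambda$ is a power series ring and $I$ is contained in the square of its maximal ideal. The formal family over $\Lambda'$ is induced by a morphism $\Lambda/I\to\Lambda'$, which is injective on cotangent spaces by the second step. So $\Lambda'$ is a power series ring over $\Lambda$, and $I=0$. This gives all the assertions of Theorem~\ref{T2}.

\section{Proof of Corollary~\ref{C1}}\label{S8}
We may assume that the kernel of $A\to\bar A$ is isomorphic to $\C$. Set $M:=M_A|_X$. The obstruction to lifting a section of $M_A\otimes_A\bar A$ lies in $H^1(X,M)$. Over a standard open subset, the deformation $(X_A,M_A)$ is trivial by Lemma~\ref{L2.1}, so the section lifts there. The obstruction is then zero by Theorem~\ref{T3}.
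\sk
If $X$ is a divisor of a smooth variety $Y$, we apply this to the normal bundles of its embedded deformations over $\C[t]/(t^{j+1})$ for $j\ges 1$. We get the $T^1$-lifting property for the prorepresentable functor $\Hilb_{X\subset Y}$, which implies that it is unobstructed, see \cite{Ka}.

\part{Explicit examples}\label{Pa4}
\nin
Here we compute $T^2_X$ for certain hypersurfaces of projective bundles over $\PP^2$, and find terminal ones among them.

\section{Calculation of the obstruction space}\label{S9}
Let $d\ges 3$, and let $w_0,\dots,w_d$ be integers with
$$w_0=0,\qquad w_1=3,\qquad w_2,\dots,w_d\in\{1,2\}.$$
Set $w:=\sum_jw_j$. Let $Y$ be the bundle of one-dimensional quotients of $\bigoplus_j\OO_{\PP^2}(w_j)$. It has bihomogeneous coordinates $u_0,u_1,u_2$ of degree $(1,0)$ and $v_j$ of degree $(-w_j,1)$. We call $w_j$ the {\it weight} of $v_j$, and write $x:=v_0$, $y:=v_1$. The line bundle $\OO_Y(1,1)$ is ample, and $-K_Y$ has degree $(3-w,d+1)$.

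\begin{prop}\label{P9.1}
Let $X=\{f=0\}\subset Y$ be a normal hypersurface of degree $(2-w,d)$. Assume
\begin{equation}\label{9.1}
\dd_yf\in(u_0,u_1,u_2).
\end{equation}
Then $X$ is a Fano variety of dimension $d+1$, and $\dim T^2_X=1$.
\end{prop}

\begin{proof}
The cohomology of $\OO_Y(a,b)$ vanishes for $-d\les b\les -1$. For $b\ges 0$ we have
\begin{equation}\label{9.2}
H^i(Y,\OO_Y(a,b))=\textstyle\bigoplus_m\,H^i\bigl(\PP^2,\OO_{\PP^2}(a+{\rm wt}\,m)\bigr)\cdot m,
\end{equation}
where $m$ runs over the monomials of degree $b$ in the $v_j$. In particular, restriction to $X$ does not change the cohomology of $\OO_Y(a,b)$ for $b=0,1$. So $X$ is connected, and $H^i(X,\OO_X)=0$ for $i>0$. By adjunction $\omega_X^{-1}=\OO_X(1,1)$, which is ample.
\sk
We have $H^i(X,N_{X/Y})=H^i(Y,\OO_Y(X))$ for $i>0$, and this is zero for $i=1$ by \eqref{9.2}. So \eqref{1.2} gives
\begin{equation}\label{9.3}
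T^2_X={\rm Ker}\bigl(H^2(X,T_Y|_X)\to H^2(Y,\OO_Y(X))\bigr).
\end{equation}
By \eqref{1.1} and \eqref{9.2}, the source is
$$\textstyle\bigoplus_{j,l}H^2\bigl(\PP^2,\OO_{\PP^2}(w_l-w_j)\bigr)\cdot v_l\,\dd_{v_j}.$$
The only nonzero summand is that of $x\,\dd_y$. It is spanned by the \v Cech class of $(u_0u_1u_2)^{-1}x\,\dd_y$. Its image in \eqref{9.3} is the class of $(u_0u_1u_2)^{-1}x\,\dd_yf$. By \eqref{9.1}, every monomial of this expression has a non-negative exponent in some $u_i$. So the image is zero.
\end{proof}

\section{Criteria for terminal singularities}\label{S10}
For hypersurfaces, rational and canonical singularities are the same. We use two known facts.
\msn
(R1)\quad A flat deformation of a rational singularity over a smooth base has rational total space and rational nearby fibers, see \cite{El}.
\msn
(R2)\quad Let $g$ be a weighted homogeneous polynomial in at least three variables, with positive weights whose sum exceeds the degree of $g$. If $\{g=0\}$ has rational singularities outside the origin, then it has a rational singularity at the origin, see \cite{Fl}, \cite{Wa}.
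\msn
By (R1), the conclusion of (R2) remains valid after adding terms of higher weighted degree to $g$.

\begin{lem}\label{L10.1}
Let $X$ be a normal Gorenstein variety, and $\Sigma\subset X$ a locally closed subset. Assume that near each point of $\Sigma$ there is a Cartier divisor $H\supset\Sigma$ of $X$ with rational singularities. Then $a(E,X)\ges 1$ for every exceptional divisor $E$ whose center has its generic point in $\Sigma$.
\end{lem}

\begin{proof}
The divisor $H$ is Gorenstein, hence canonical. So $(X,H)$ is plt near $H$ by \cite[Theorem 5.50]{KM}. This means $a(E,X)-{\rm ord}_EH>-1$. Both terms are integers, and ${\rm ord}_EH\ges 1$.
\end{proof}

\section{Example I}\label{S11}
Let $d$, $k$ be positive integers with
\begin{equation}\label{11.1}
2k<d<3k.
\end{equation}
Such a $k$ exists for $d=5$ and for every $d\ges 7$, and we have $k\ges 2$. Take fiber coordinates $x,y,z_1,\dots,z_{d-1}$, where the $z_j$ have weight $1$. Then $w=d+2$. Set
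$$f=z_1^d+\cdots+z_{d-1}^d+a(u)\,x^{d-k}y^k+b(u)\,y^d.$$
Here $a$ is a form of degree $3k-d>0$ defining a smooth plane curve, and $b$ is a general form of degree $2d$. Then $f$ has degree $(-d,d)$, and \eqref{9.1} holds.
\sk
By Bertini's theorem, $X$ is smooth outside $\{y=0\}$. Looking at the partial derivatives along $\{y=0\}$, we get
$$\Sing X=\Pi:=\{y=z_1=\cdots=z_{d-1}=0\}\cong\PP^2.$$
This has codimension $d-1\ges 4$. So $X$ is normal, and it is factorial by \cite[XI, 3.14]{SGA}. To see that it is terminal, we apply Lemma~\ref{L10.1} in the affine charts $x=u_i=1$.
\sk
For $\Sigma=\Pi\cap\{a\ne 0\}$, take $H=X\cap\{z_1=0\}$. Its fibers over $\PP^2$ are defined by
$$z_2^d+\cdots+z_{d-1}^d+a\,y^k$$
plus a term of higher weighted degree. They have rational singularities by (R2), since $\frac{d-2}{d}+\frac{1}{k}>1$ by \eqref{11.1}. So $H$ is rational along $\Sigma$ by (R1).
\sk
For $\Sigma=\Pi\cap\{a=0\}$, take $H=X\cap\{a=z_1\}$. Let $(a,a')$ be local coordinates on $\PP^2$. The fibers of $a'$ on $H$ are defined by
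$$z_1^d+\cdots+z_{d-1}^d+z_1y^k$$
plus terms of higher weighted degree, where the $z_j$ have degree $\frac1d$ and $y$ has degree $\frac{d-1}{dk}$. This polynomial has an isolated singularity. The sum of the degrees of the variables exceeds $1$, since $d-1>k$. So $H$ is again rational along $\Sigma$.
\sk
Thus $X$ is a factorial terminal Fano variety of dimension $d+1$, and $\dim T^2_X=1$ by Proposition~\ref{P9.1}.

\section{Example II}\label{S12}
Let $d=4$, and take fiber coordinates $x,y,z,s,t$ of weights $0,3,2,1,1$. Then $w=7$. Set
$$f=u_0x^2y^2+xz^2s+z(s^3+t^3)+u_1ys^3+q.$$
Here $q$ is a general form of degree $(-5,4)$ among those which do not involve $x$ and belong to the ideal $(y,z)^2$. Each monomial in $y,z,s,t$ occurring in $q$ has weight at least $6$. So its coefficient has positive degree in $u$, and \eqref{9.1} holds.
\sk
By Bertini's theorem, $X$ is smooth outside $\{y=z=0\}$. On this locus we have $\dd_zf=s^3+t^3$ and $\dd_yf=u_1s^3$. Hence $\Sing X$ is the union of
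$$\Pi:=\{y=z=s=t=0\}\quad\hbox{and}\quad\Pi':=\{y=z=u_1=s^3+t^3=0\}.$$
It has codimension $3$, so $X$ is normal. Near a point of $\Pi'\setminus\Pi$ we may set $s=1$. Then $f=zc_1+yc_2$, where $c_1\equiv 1+t^3$ and $c_2\equiv u_1$ modulo $(y,z)$. The functions $y,z,c_1,c_2$ are part of a local coordinate system. So $X$ is analytically the product of a three-dimensional ordinary double point with $\C^2$, and is terminal there. Along $\Pi$ we use Lemma~\ref{L10.1} in the affine charts $x=u_i=1$.
\sk
For $\Sigma=\Pi\cap\{u_0\ne 0\}$, we set $u_0=1$ and take $H=X\cap\{t=0\}$. Give $y,z,s$ the degrees $5,4,2$. The fibers of $H$ over $\PP^2$ are defined by
$$y^2+z^2s+zs^3$$
plus terms of degree greater than $10$. This polynomial has degree $10<5+4+2$ and an isolated singularity. So $H$ is rational along $\Sigma$ by (R2) and (R1).
\sk
For $\Sigma=\Pi\cap\{u_0=0\}$, take $H=X\cap\{u_0=t\}$, and consider the fibers of the remaining affine coordinate of $\PP^2$ on $H$. Give $y,z,s,t$ the degrees $2,2,1,1$. Each fiber is defined by
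$$g=ty^2+sz^2+z(s^3+t^3)+c\,ys^3\qquad(c\in\C)$$
plus terms of degree greater than $5$. As $\deg g=5<6$, it is enough to check that $\{g=0\}$ has rational singularities outside the origin.
\sk
Where $st\ne 0$, we complete the squares in $y$ and $z$. The equation becomes analytically $y'z'=h(s,t)$, where $h$ is a unit times $t(s^3+t^3)^2+c^2s^7$. Since $h$ is not identically zero, the singularities there are compound Du Val, hence rational. There are no other singular points outside the origin. Indeed, if $s=0$ and $t\ne 0$, then $\dd_zg=t^3\ne 0$. If $t=0$ and $s\ne 0$, then $\dd_yg=\dd_zg=0$ gives $c=0$ and $z=-s^2/2$, so that $g=-s^5/4\ne 0$. If $s=t=0$, then $\dd_tg=y^2$ and $\dd_sg=z^2$.
\sk
So $X$ is a terminal Fano variety of dimension $5$, and $\dim T^2_X=1$ by Proposition~\ref{P9.1}.

\section{Proof of Theorem~\ref{T1}}\label{S13}
Example~II gives the case $n=5$. Example~I with $d=n-1$ gives the cases $n=6$ and $n\ges 8$. For $n=7$, take the product $X\times\PP^1\subset Y\times\PP^1$, where $X$ is the six-dimensional variety of Example~I. It is a factorial terminal Fano hypersurface, and $T^2_{X\times\PP^1}$ contains $T^2_X$ as a direct summand by the K\"unneth formula. This completes the proof.

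\end{document}
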